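\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Bun}{\mathsf{Bun}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lev}{\Lambda^{\mathrm{ev}}V^\ast}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
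\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal curvature of projective modules]{Optimal Curvature of Projective Modules over C*-Dynamical Systems of $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which convex curvature bounds can be met by connections on large multiples of a full projective module over a nuclear C*-algebra with an action of $\R^n$. The only obstructions are the values of Connes' Chern character at the invariant traces, and the values allowed are the same as over the ordinary torus. This gives an exact formula for the least curvature when $n\leq3$, and for the least Lipschitz constant of a representing projection when $n=2$.
\end{abstract}
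\maketitle

\section{Introduction}

A projective module becomes a metric object once we can measure how fast it twists. Rieffel \cite{Rieffel10} uses for this purpose the Lipschitz constant of a projection representing the module. Latr\'emoli\`ere \cite{Latremoliere19} uses a norm modelled on a connection, and proves in \cite{Latremoliere20} that Heisenberg modules over quantum two-tori are continuous in the deformation parameter for his modular propinquity. Heisenberg modules are exceptional: they come with an explicit connection of constant curvature, and this curvature diverges exactly at the parameter which \cite{Latremoliere20} has to exclude. A general module over a general algebra comes with no preferred connection, and a metric theory of modules must first know how little it can be made to twist. Chern classes give lower bounds \cite{Gromov96,Rieffel10}. This paper proves that, after passing to multiples of the module, there is no other obstruction. We work with actions of $\R^n$ in the framework of Connes \cite{Connes80}.

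\begin{definition}\label{bundle-def}
Let $V=\R^n$ with its Euclidean norm. A \emph{system} is a unital C*-algebra $\A$ with a strongly continuous action $\alpha$ of $V$. We write $\A^\infty$ for its smooth subalgebra and $\delta_v$, $v\in V$, for the generators of $\alpha$. A \emph{bundle} over $\A$ consists of:
\begin{enumerate}
\item a right module $\M=p\A^k$, where $p\in M_k(\A^\infty)$ is a projection,
\item a \emph{connection} $\nabla_v=p\delta_v-ia_v$, where $v\mapsto a_v$ is a linear map from $V$ to the self-adjoint part of $pM_k(\A^\infty)p$.
\end{enumerate}
Its \emph{curvature} is the $2$-form $F(v,w)=i[\nabla_v,\nabla_w]$, whose values are self-adjoint elements of $\End(\M)=pM_k(\A)p$. The \emph{range} of the curvature is the compact convex set
\[
\W(\nabla)=\{\varphi\circ F:\varphi\text{ a state of }\End(\M)\}\subseteq\Lambda^2V^\ast .
\]
The bundle has \emph{curvature in} a set $\CC$ when $\W(\nabla)\subseteq\CC$.
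\end{definition}

Up to isomorphism, this covers all finitely generated projective modules and all their Hermitian connections. The module is \emph{full} when $p$ generates $M_k(\A)$ as an ideal. For an invariant tracial state $\tau$ of $\A$, extended to matrices without normalization, the \emph{Chern character}
\[
\ch_\tau(\M)=\sum_{k\geq0}\ch^k_\tau(\M)\in\Lev,\qquad \ch_\tau^k(\M)=\frac1{k!}\,\tau(F^{\wedge k}),
\]
does not depend on the connection and extends additively to $K_0(\A)$ \cite{Connes80}. We omit the usual powers of $2\pi$.

The basic example is $C(\T^n)$, where $\T^n=V/\Z^n$, with the action by translation and the Lebesgue integral. Its bundles are Hermitian vector bundles with unitary connections. We call them \emph{scalar bundles} and write $\ch$ for their Chern character. They provide the model to which all other systems will be compared.

\begin{definition}\label{cone-def}
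A set $\CC\subseteq\Lambda^2V^\ast$ is \emph{admissible} when it is open, convex, contains $0$, and is stable under $B\mapsto B(D\cdot,D\cdot)$ for all diagonal matrices $D$ with entries in $[0,1]$. We let $\KK(\CC)\subseteq\Lev$ be the set of nonempty sums of positive real multiples of the forms $\ch(H)$, where $H$ is a nonzero scalar bundle with curvature in $\CC$.
\end{definition}

Our main result, Theorem (\ref{main-thm}), is the following equivalence, for a nuclear system $\A$, a full module $\M$ and an admissible set $\CC$:
\begin{quote}
\emph{The module $\M^{\oplus m}$ has a connection with curvature in $\CC$ for all large $m$ if and only if $\ch_\tau(\M)\in\KK(\CC)$ for every invariant tracial state $\tau$.}
\end{quote}
Nothing is assumed about the action, and $\A$ need not be simple, finite, or regular in any sense.

Let $\|F\|$ be the supremum of $\|F(v,w)\|$ over orthonormal pairs, and let $\kappa(\M)$ be the infimum of $\|F\|$ over all connections on $\M$. Let $\Phi(c)$ be the infimum of the radii of the open balls $\CC$ about $0$, for this norm, such that $c\in\KK(\CC)$. The function $\Phi$ depends only on $n$, and we obtain:
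\begin{equation}\label{formula-eq}
\lim_{m\to\infty}\kappa(\M^{\oplus m})=\sup_\tau\Phi(\ch_\tau(\M)).
\end{equation}
For $n\leq3$, the right side is the largest slope $\|\ch^1_\tau(\M)\|/\ch^0_\tau(\M)$. For all $n$, it vanishes exactly when all the Chern numbers of positive degree vanish. For $n=2$, we also compute the least Lipschitz constant of a projection representing large multiples of $\M$, and we show that over a uniquely ergodic crystal, large multiples of any full module have arbitrarily flat Berry curvature. No multiples are needed when the system absorbs the trivial action on the Jiang--Su algebra. For $n\geq4$ we do not have a closed formula for $\Phi$; we determine it up to a factor $n^3/2$.

The closest earlier results concern quantum tori, where Heisenberg modules minimize curvature \cite{ConnesRieffel87} and, for nonrational parameters, generate all projective modules under direct sums \cite{Rieffel88}. The study of the least curvature of ordinary vector bundles is Gromov's theory of K-area \cite{Gromov96}. The theory of almost flat bundles \cite{CGM90,Dadarlat14} and the Lipschitz control of K-theory \cite{WXY24} represent a class by a \emph{difference} of slowly twisting modules. Our problem is to remove the module being subtracted, and it is then that traces intervene. For periodic crystals, constant Berry curvature is studied in \cite{Varjas22}. We know of no earlier converse to the Chern--Weil inequalities for general C*-dynamical systems.

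Our proof moves the problem to the torus and back. We first solve it for bundles over $\T^n$ with coefficients in an exact C*-algebra. We then prove that solutions descend along inclusions which admit F{\o}lner cutoffs. Finally, we observe that every system embeds in this manner into one which is Morita equivalent to a torus with coefficients. Several devices are borrowed. Lemma (\ref{almost-flat-lemma}) is a form of Kasparov's Bott--Dirac argument \cite{Kasparov88}. Lemma (\ref{slow-lemma}) is a version, for connections, of the familiar trick of sharing a loop among many summands. The cutoff along a homotopy in Theorem (\ref{descent-thm}) is modelled on Voiculescu's proof that quasidiagonality is homotopy invariant \cite{Voiculescu91}.

\begin{notation}
The norm of a real alternating form is the supremum of its values on orthonormal tuples. If $S$ is a smooth module map between two bundles, then $\dd_vS=\nabla_v\circ S-S\circ\nabla_v$ and $\|\dd S\|=\sup_{|v|=1}\|\dd_vS\|$. The map $S$ is \emph{parallel} when $\dd S=0$. An isomorphism of bundles is a parallel unitary. The trivial bundle $(\A,\delta)$ is denoted by $\one$.
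\end{notation}

\begin{convention}
The letter $\CC$ always denotes an admissible set. The supremum of an empty set of nonnegative numbers is $0$. Thus the right side of Expression (\ref{formula-eq}) is $0$ when there is no invariant tracial state.
\end{convention}

\section{Background on bundles with bounded curvature}

We record two formulas. If $\nabla^0$ and $\nabla^1=\nabla^0-ia$ are connections on one module, then the curvature of $\nabla^0-iua$, for $u\in[0,1]$, is:
\begin{equation}\label{line-eq}
\begin{split}
F^u(v,w)&=F^0(v,w)+u(\dd_va_w-\dd_wa_v)-iu^2[a_v,a_w]\\
&=(1-u)F^0(v,w)+uF^1(v,w)+iu(1-u)[a_v,a_w],
\end{split}
\end{equation}
where $\dd$ refers to $\nabla^0$. If $q\in\End(\M)$ is a smooth projection, then the compressed connection on $q\M$ has curvature:
\begin{equation}\label{gauss-eq}
qF(v,w)q+iq[\dd_vq,\dd_wq]q,
\end{equation}
and the second term has norm at most $2\|\dd q\|^2|v||w|$. Having curvature in $\CC$ is preserved by direct sums, by passing to parallel summands, and by inducing along unital equivariant *-morphisms.

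Two bundles are \emph{$\CC$-homotopic} when they are isomorphic to the two ends of a bundle over $C([0,1],\A)$ with curvature in $\CC$, where $V$ acts trivially on $[0,1]$. Homotopic smooth projections are smoothly unitarily equivalent, so such a homotopy can be viewed as a path of connections on a fixed module.

\begin{notation}
The $\CC$-homotopy classes of bundles with curvature in $\CC$ form an abelian monoid $\Bun(\A)$ under direct sum. The class of $y\in\Bun(\A)$ in $K_0(\A)$ is $[y]$. We write $y\leq y'$ when $y+z=y'$ for some $z\in\Bun(\A)$.
\end{notation}

A bundle is \emph{flat} when $F=0$. It is \emph{diagonal} when it is $\A^k$ with connection $\delta_v+ih_v$, where the $h_v$ are real diagonal scalar matrices. Scaling $h$ to $0$ shows that a diagonal bundle equals $k\one$ in $\Bun(\A)$. Likewise, the class of a bundle does not change if we add a scalar $1$-form to its connection, or if we apply an automorphism $\alpha_\gamma$ to $p$ and $a$.

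Diagonal bundles will arise as follows. The translation group $\lambda_wf=f(\cdot+w)$ on $L^2(V)$ has generator $\partial_w$, which is multiplication by $i\xi(w)$ in the Fourier variable $\xi$. Replace $\xi$ by a step function within $\varepsilon$ of it. We get a unitary representation $\lambda'$ with an orthonormal basis of eigenvectors, whose generator differs from $\partial_w$ by at most $\varepsilon|w|$. If $\Pi$ is the projection onto finitely many basis vectors, then $\Pi L^2(V)\otimes\A^k$, with the generator of $\lambda'\otimes\alpha$, is a diagonal bundle.

We now collect four lemmas. The first describes the cone $\KK(\CC)$.

\begin{lemma}\label{cone-lemma}
The convex cone $\KK(\CC)$ is open and contains $e^B$ for all $B\in\CC$. If $0<r<1$, then $\KK(\CC)$ contains every element of the closure of $\KK(r\CC)$ whose component of degree $0$ is positive.
\end{lemma}

\begin{proof}
If $B\in2\pi\Lambda^2\Q^n$, then a finite cover of $\T^n$ carries a line bundle of constant curvature $B$. Its direct image is a scalar bundle whose Chern character is a positive multiple of $e^B$. So $e^B\in\KK(\CC)$ for such $B\in\CC$.

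Let $e_1,\ldots,e_n$ be the coordinate $1$-forms, let $I=\{i_1<\cdots<i_{2k}\}$ and let $\rho>0$. The forms $B=\rho\sum_j\epsilon_je_{i_{2j-1}}\wedge e_{i_{2j}}$, with $\epsilon_j=\pm1$, have norm $\rho$. The average of $e^B$ over all the signs with a given product is:
\begin{equation}\label{signs-eq}
1\pm\rho^ke_I .
\end{equation}
Taking $\rho\in2\pi\Q$ small, we see that $1$ is interior to $\KK(\CC)$ for any admissible $\CC$.

Tensor products of scalar bundles give $\KK(r\CC)\wedge\KK((1-r)\CC)\subseteq\KK(\CC)$. Moreover, forms with positive component of degree $0$ are invertible in the commutative algebra $\Lev$. Let $c$ be such a form in the closure of $\KK(r\CC)$. If $c''$ and $c'\in\KK(r\CC)$ are both close enough to $c$, then $c'^{-1}\wedge c''\in\KK((1-r)\CC)$, so $c''\in\KK(\CC)$. Thus $c$ is interior to $\KK(\CC)$. Every compact subset of $\CC$ lies in some $r\CC$ with $r<1$, so all our claims follow.
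\end{proof}

\begin{lemma}\label{split-lemma}
Let $W\subseteq\CC$ be compact and convex with $0\in W$. There exists $\varepsilon>0$, depending only on $W$ and $\CC$, with the following property. If $\M$ has curvature in $W$, if $\mathscr Z$ is flat, and if $S:\mathscr Z\to\M$ is a smooth module map with $\|S^\ast S-1\|\leq\varepsilon$ and $\|\dd S\|\leq\varepsilon$, then $\mathscr Z\leq\M$ in $\Bun(\A)$.
\end{lemma}

\begin{proof}
Replacing $S$ by $S(S^\ast S)^{-1/2}$, we may assume that $S$ is an isometry with $\|\dd S\|=O(\varepsilon)$. Let $q=SS^\ast$, so that $\|\dd q\|\leq\|\dd S\|$. Let $\nabla'$ be the direct sum of the compressions of $\nabla$ to $q\M$ and $(1-q)\M$. It differs from $\nabla$ by $O(\varepsilon)$, and by Expression (\ref{gauss-eq}), the range of its curvature lies within $O(\varepsilon^2)$ of $W$. On $q\M$, it differs by $O(\varepsilon)$ from the flat connection transported by $S$. By Expression (\ref{line-eq}), the two corresponding segments of connections have curvature within $O(\varepsilon^2)$ of $W$. So $\M=\mathscr Z+(1-q)\M$ in $\Bun(\A)$ when $\varepsilon$ is small.
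\end{proof}

\begin{lemma}\label{gaussian-lemma}
If $\M$ is a bundle and $\ell>0$ satisfies $\ell^2>\frac12\sqrt{n-1}\,\|F\|$, then there is a smooth isometry $S$ from $\M$ into a diagonal bundle with $\|\dd S\|<\ell$. In particular, every flat bundle $\mathscr Z$ satisfies $\mathscr Z\leq k\one$ for some $k$.
\end{lemma}

\begin{proof}
Let $\M=p\A^k$ and let $P_v=\exp(\nabla_v)$ be the parallel transport. It satisfies $P_v(\omega a)=P_v(\omega)\alpha_v(a)$ and $\langle P_v\omega,P_v\eta\rangle=\alpha_v\langle\omega,\eta\rangle$. The derivative of $P_{-uv}\nabla_wP_{uv}$ in $u$ is $-iP_{-uv}F(w,v)P_{uv}$. Duhamel's formula thus gives:
\begin{gather*}
P_{-v}\,\partial_wP_v=\int_0^1P_{-uv}\nabla_wP_{uv}\,du=\nabla_w-iR_w(v),\\
R_w(v)=\int_0^1(1-u)P_{-uv}F(w,v)P_{uv}\,du .
\end{gather*}
The endomorphism $R_w(v)$ is self-adjoint. For $|w|=1$, its norm is at most $\frac12\|F\||v^\perp|$, where $v^\perp$ is the component of $v$ orthogonal to $w$.

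Let $g>0$ be such that $g^2$ is the centered Gaussian density of covariance $s^2$ times the identity. Define an isometric module map $S:\M\to L^2(V)\otimes\A^k$ by $(S\omega)(v)=g(v)\alpha_{-v}(P_v\omega)$. For the connection $\partial_w+\delta_w$ on the target, we have:
\[
((\dd_wS)\omega)(v)=\alpha_{-v}P_v\big((\partial_wg(v)-ig(v)R_w(v))\omega\big).
\]
Therefore, for $|w|=1$:
\[
\|\dd_wS\|^2=\left\|\int_V\big((\partial_wg)^2+g^2R_w^2\big)\,dv\right\|\leq\frac1{4s^2}+\frac{(n-1)\|F\|^2s^2}4 .
\]
The infimum over $s$ is $\frac12\sqrt{n-1}\,\|F\|$, so we can arrange $\|\dd S\|<\ell$. This remains true when $\lambda$ is replaced by $\lambda'$ for $\varepsilon$ small. Since $\M$ is finitely generated, $S^\ast\Pi S\to1$ and $\dd(S^\ast\Pi S)\to0$ in norm as $\Pi$ increases to $1$. So the polar part of a smooth $C^1$ approximation of $\Pi S$ has the required properties. The last claim follows from Lemma (\ref{split-lemma}).
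\end{proof}

Our last lemma shows that there is no obstruction at all if we may add a trivial bundle of uncontrolled rank.

\begin{lemma}\label{almost-flat-lemma}
For all $x\in K_0(\A)$, there exist $y\in\Bun(\A)$ and an integer $N\geq0$ such that $[y]=x+N[\one]$.
\end{lemma}

\begin{proof}
We may assume $n\geq1$ and $x=[p]$ with $p\in M_k(\A^\infty)$ a projection. Let $\HH=L^2(V,\Lambda\C^n)=\HH^+\oplus\HH^-$, graded by parity, and let $\mathsf e_j$ be exterior multiplication by the $j^{\mathrm{th}}$ basis vector. For $s>0$, the Bott--Dirac operator
\[
\mathcal D=\sum_j\left(s^{-1}(\mathsf e_j-\mathsf e_j^\ast)\partial_j+s(\mathsf e_j+\mathsf e_j^\ast)v_j\right)
\]
is odd and self-adjoint, has compact resolvent, and has index $1$. Let $G:\HH^+\to\HH^-$ be the corner of $\mathcal D(1+\mathcal D^2)^{-1/2}$. As $\|\lambda_w\mathcal D\lambda_w^\ast-\mathcal D\|=s|w|$, we have $\|\lambda_wG\lambda_w^\ast-G\|\to0$ as $s\to0$, uniformly for $|w|\leq1$.

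On the Hilbert module $\HH\otimes\A^k$, let $P$ be multiplication by $v\mapsto\alpha_{-v}(p)$. This projection is invariant under $\lambda\otimes\alpha$, and $[\mathcal D,P]$ is bounded. Hence $[G,P]$ is compact \cite{BaajJulg83}. Let $U$ be a constant unitary from the even to the odd forms. Then
\[
T=PGP+(1-P)U
\]
is a contraction which is unitary modulo compact operators. The same construction over $C([0,1],\A)$, with $\alpha_{-uv}(p)$ for $u\in[0,1]$, shows that $T$ has the same index as $G\otimes p+U\otimes(1-p)$, namely $[p]$.

Let $e$ be the range projection of the isometry $\omega\mapsto((1-T^\ast T)^{1/2}\omega,T\omega)$, and let $e^-$ be the projection onto $\HH^-\otimes\A^k$. Then $e-e^-$ is compact and $[e]-[e^-]=[p]$. When $s$ and $\varepsilon$ are small, $e$ is as close as we wish to being invariant under $\lambda'_w\otimes\alpha_w$ for $|w|\leq1$. Take the basis for $\lambda'$ to be homogeneous, and $\Pi$ large. Then $\Pi e\Pi$ is an almost invariant endomorphism of a diagonal bundle, close to a projection of class $[p]+N[\one]$ for some $N\geq0$. Convolve it with a fixed smooth probability density supported in the unit ball of $V$, and apply the holomorphic functional calculus. We get a smooth projection $q$ of that class with $\|\dd q\|$ as small as we wish. By Expression (\ref{gauss-eq}), its range has curvature in $\CC$.
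\end{proof}

\section{Bundles over a torus with coefficients}

For a unital C*-algebra $\NN$, let $\NN_\T=C(\T^n,\NN)$, where $V$ acts by translation only. A bundle over $\NN_\T$ is a smooth bundle of finitely generated projective Hilbert $\NN$-modules over $\T^n$ with a unitary connection \cite{Schick05}. Its curvature is in $\CC$ if and only if it is so at every point. For a tracial state $\sigma$ of $\NN$, we write $\ch_\sigma$ for the Chern character associated with $\int_{\T^n}\sigma$. This section solves our problem for such systems.

\begin{theorem}\label{torus-thm}
Let $\NN$ be a unital C*-algebra.
\begin{enumerate}
\item If $y,y'\in\Bun(\NN_\T)$ and $[y]=[y']$, then $y+k\one=y'+k\one$ for some $k$.
\item If $\NN$ is exact, and if $x\in K_0(\NN_\T)$ satisfies $\ch_\sigma(x)\in\KK(\CC)$ for all tracial states $\sigma$ of $\NN$, then $mx=[y]$ for some $m\geq1$ and $y\in\Bun(\NN_\T)$.
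\end{enumerate}
\end{theorem}

Assertion (1) involves no loss in the curvature bound, and this is what will make our results exact. To prove it, we use two operations on a bundle $H$ over $\NN_\T$. Fix a coordinate $x_j$ and an integer $M\geq1$. Let $\mathrm R_jH$ be the pull back of $H$ by the map which replaces $x_j$ with $0$. Let $\Sigma_jH$ be obtained by pulling $H$ back, by $x_j\mapsto x_j/M$, to the $M$-fold cover of $\T^n$ in the direction $j$, and then taking the direct image on $\T^n$. As $\CC$ is admissible, both operations define endomorphisms of $\Bun(\NN_\T)$.

\begin{lemma}\label{slow-lemma}
For all $y\in\Bun(\NN_\T)$, we have $\Sigma_jy=y+(M-1)\mathrm R_jy$.
\end{lemma}

\begin{proof}
Let $H$ represent $y$. Choose $\varepsilon>0$ so that $(1+\varepsilon)^2$ times the range of its curvature lies in $\CC$. By admissibility, pulling $H$ back by a map of the variable $x_j$ with derivative in $[0,1+\varepsilon]$ gives curvature in $\CC$.

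Let $g:\R\to\R$ be smooth, with $g(x+1)=g(x)+1$, with $g=0$ near $0$, and with $0\leq g'\leq1+\varepsilon$. Let $\tilde g$ equal $g$ on $[0,1]$, equal $1$ on $[1,M]$, and satisfy $\tilde g(x+M)=\tilde g(x)+1$. The linear homotopy from $x/M$ to $\tilde g$ shows that $\Sigma_jH$ is $\CC$-homotopic to the direct image of $\tilde g^\ast H$.

Cut $\T^n$ along $x_j=0$. Over $0\leq x_j\leq1$, this direct image is $g^\ast H\oplus(\mathrm R_jH)^{\oplus(M-1)}$. Near both ends it is $\mathrm R_jH\otimes\C^M$, with the product connection, and the ends are glued by a cyclic permutation of $\C^M$. Any constant unitary of $\C^M$ can be used for this gluing without changing the curvature. Moving the permutation to the identity in $U(M)$, we reach the bundle $g^\ast H\oplus(\mathrm R_jH)^{\oplus(M-1)}$ over $\T^n$. Finally, we deform $g$ linearly to the identity.
\end{proof}

\begin{proof}[Proof of Theorem (\ref{torus-thm}), Assertion (1)]
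We use induction on $n$. For $n=0$, the claim is the definition of $K_0(\NN)$.

After adding a trivial bundle, we may represent $y$ and $y'$ by two connections on the same module. The segment joining them has bounded curvature. The operation $\Sigma_1\cdots\Sigma_n$ divides curvature by $M^2$, so for $M$ large, it turns this segment into a $\CC$-homotopy. Write $\mathrm R_I=\prod_{j\in I}\mathrm R_j$. By Lemma (\ref{slow-lemma}):
\begin{equation}\label{induction-eq}
y+\sum_{I\neq\emptyset}(M-1)^{|I|}\mathrm R_Iy=y'+\sum_{I\neq\emptyset}(M-1)^{|I|}\mathrm R_Iy' .
\end{equation}
For $I\neq\emptyset$, the bundles $\mathrm R_Iy$ and $\mathrm R_Iy'$ are pulled back from a smaller coordinate torus, on which they have the same class in K-theory. The forms in $\CC$ which involve only the coordinates of that torus make up an admissible set. Lemma (\ref{almost-flat-lemma}) and the induction hypothesis, applied on that torus, give $z_I\in\Bun(\NN_\T)$ and an integer $k_I$ with $\mathrm R_Iy+z_I=k_I\one=\mathrm R_Iy'+z_I$. We conclude by adding $\sum(M-1)^{|I|}z_I$ to Expression (\ref{induction-eq}).
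\end{proof}

Assertion (2) needs two lemmas about traces. The first is a selection principle, which reflects the fact that the tracial states form a simplex.

\begin{lemma}\label{selection-lemma}
Let $c_1,\ldots,c_s\in\Lev$, and let $\rho^1,\ldots,\rho^J\in\R^s$ span the space of linear relations among them. Let $y_1,\ldots,y_s\in K_0(\NN)$. Suppose that for each tracial state $\sigma$, the form $\sum_i\sigma(y_i)c_i$ is a combination of the $c_i$ with strictly positive coefficients. Then there are self-adjoint $h_1,\ldots,h_J\in\NN$ such that, for all $i$ and all tracial states $\sigma$:
\begin{equation}\label{selection-eq}
\sigma(y_i)+\sum_r\rho^r_i\,\sigma(h_r)>0 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose not. As the $h_r$ vary, the left sides of Expression (\ref{selection-eq}) form an affine space of $s$-tuples of continuous functions of $\sigma$, which misses the open cone of strictly positive tuples. The Hahn--Banach theorem gives $s$ positive measures, and thus, taking barycenters, positive traces $\sigma_1,\ldots,\sigma_s$, not all zero, such that:
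\[
\sum_i\rho_i^r\sigma_i=0\ \text{ for all }r,\qquad\sum_i\sigma_i(y_i)\leq0 .
\]
Let $\sigma=\sum_i\sigma_i$, and let $C(\Omega)$ be the center of the finite von Neumann algebra $\pi_\sigma(\NN)''$. We have $\sigma_i=\sigma(\zeta_i\,\cdot)$ with $\zeta_i\in C(\Omega)$, $\zeta_i\geq0$, $\sum_i\zeta_i=1$ and $\sum_i\rho_i^r\zeta_i=0$. Evaluating the center-valued trace at $\omega\in\Omega$ gives a tracial state $\sigma_\omega$ of $\NN$. By assumption, $(\sigma_\omega(y_i))_i$ differs by a relation from a strictly positive vector. As $(\zeta_i(\omega))_i$ annihilates relations, we get $\sum_i\zeta_i(\omega)\sigma_\omega(y_i)>0$. Integrating over $\Omega$ gives $\sum_i\sigma_i(y_i)>0$, a contradiction.
\end{proof}

The second lemma combines known results. For a positive matrix $a$ over $\NN$, let $d_\sigma(a)=\lim_k\sigma(a^{1/k})$.

\begin{lemma}\label{comparison-lemma}
Let $\NN$ be exact. Let $e$ be a projection and let $a$ be a positive matrix over $\NN$, with $a$ having $1$ as a direct summand. If $\sigma(e)<d_\sigma(a)$ for all tracial states $\sigma$, then for all large $m$, the projection $e^{\oplus m}$ is equivalent to a projection in the hereditary subalgebra generated by $a^{\oplus m}$.
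\end{lemma}

\begin{proof}
Both $a$ and $1$ are order units of the Cuntz semigroup $W(\NN)$. By \cite[Proposition 2.1]{OPR12}, we have $e^{\oplus(m+1)}\precsim a^{\oplus m}$ for all large $m$, provided that $d(e)<d(a)$ for all states $d$ of $W(\NN)$ normalized at $1$. For such $d$, the formula $\bar d(b)=\sup_{\varepsilon>0}d((b-\varepsilon)_+)$ defines a lower semicontinuous state $\bar d\leq d$ which agrees with $d$ on projections \cite{Rordam92}. Lower semicontinuous states come from quasitraces \cite{BH82}, and quasitraces on exact C*-algebras are traces \cite{Haagerup14}. So $\bar d=d_\sigma$ for some $\sigma$, and $d(e)=\sigma(e)<d_\sigma(a)\leq d(a)$. For a projection, Cuntz subequivalence amounts to the stated conclusion.
\end{proof}

\begin{proof}[Proof of Theorem (\ref{torus-thm}), Assertion (2)]
The forms $\ch_\sigma(x)$ make up a compact subset of the open cone $\KK(\CC)$. So there are scalar bundles $H_1,\ldots,H_s$ with curvature in $\CC$, such that the forms $c_i=\ch(H_i)$ span $\Lev$ and generate a cone containing all the $\ch_\sigma(x)$ in its interior. We take $H_1=\one$.

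Recall that $K^\ast(\T^n)$ is the exterior algebra on the classes $z_1,\ldots,z_n\in K^1(\T^n)$ of the coordinate unitaries, and that $\ch$ identifies $K^0(\T^n)\otimes\R$ with $\Lev$. By the K\"unneth formula, after replacing $x$ by a multiple, we can write:
\[
x=\sum_i[H_i]\,y_i+\sum_{i,l}[H_i]\,z_l\,[w_{il}],
\]
where $y_i\in K_0(\NN)$ and the $w_{il}$ are unitaries in some $M_k(\NN)$. For a unitary $w\in M_k(\NN)$, let $Z_l(w)$ be the flat bundle with fiber $\NN^k$ obtained by clutching with $w$ in the direction $l$. With the appropriate orientation, its class is $k[\one]+z_l[w]$. In particular, the second sum above has zero Chern character, and $\ch_\sigma(x)=\sum_i\sigma(y_i)c_i$.

Choose integer vectors $\rho^r$ spanning the relations among the $c_i$. These relations also hold among the $[H_i]$ in $K^0(\T^n)$. Let $h_r$ be given by Lemma (\ref{selection-lemma}). For a large integer $L$, we replace $\rho^r$, $h_r$ and $y_i$ by $2L\rho^r$, $(h_r+L)/2L$ and $y_i-L\sum_r\rho_i^r[1]$. This changes neither $x$ nor the left side of Expression (\ref{selection-eq}), so we may assume $0\leq h_r\leq1$. Write $y_i=[p_i]-[q_i]$ with $p_i,q_i$ projections.

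\smallskip
\emph{Turning relations into bundles.} Write $\rho^r=\rho^{r,+}-\rho^{r,-}$ with nonnegative integer entries, and set $H^{r,\pm}=\bigoplus_iH_i^{\oplus\rho_i^{r,\pm}}$. By Assertion (1), after increasing $\rho_1^{r,+}$ and $\rho_1^{r,-}$ by the same amount, there is a $\CC$-homotopy $G^r$ from $H^{r,-}$ at $0$ to $H^{r,+}$ at $1$. If $b\in\NN$ and $0\leq b\leq1$, then the functional calculus of $b$ induces from $G^r$ a bundle $G^r(b)$ over $\NN_\T$. It has curvature in $\CC$, and its class is $[H^{r,-}][1]$. It contains the two orthogonal submodules
\[
H^{r,+}\otimes\{\nu\in\NN:b\nu=\nu\}\quad\text{and}\quad H^{r,-}\otimes\{\nu\in\NN:b\nu=0\},
\]
on which the connection is that of $H^{r,+}$ and $H^{r,-}$, respectively.

Let $m\geq1$. For $0\leq j<m$, let $\psi_j:[0,1]\to[0,1]$ be continuous, equal to $0$ on $[0,j/m]$ and to $1$ on $[(j+1)/m,1]$. Set $f_{rj}=(h_r-(j+1)/m)_+$ and $g_{rj}=(j/m-h_r)_+$. By the spectral theorem:
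\begin{equation}\label{count-eq}
\sum_jd_\sigma(f_{rj})\geq m\sigma(h_r)-1,\qquad\sum_jd_\sigma(g_{rj})\geq m(1-\sigma(h_r))-1 .
\end{equation}
We now form the following bundle, which has curvature in $\CC$:
\[
G=\bigoplus_iH_i\otimes(p_i^{\oplus m}\oplus1)\ \oplus\ \bigoplus_{r,j}G^r(\psi_j(h_r))\ \oplus\ \bigoplus_{i,l}H_i\otimes Z_l(w_{il}^m).
\]
Its class is $mx+\sum_i[H_i][e_i]$, where $e_i$ is the direct sum of $q_i^{\oplus m}$ and of $1+nk+m\sum_r\rho_i^{r,-}$ copies of $1$.

\smallskip
\emph{Removing the excess.} Let:
\[
a_i=p_i^{\oplus m}\oplus1\oplus\bigoplus_{r,j}\left(f_{rj}^{\oplus\rho_i^{r,+}}\oplus g_{rj}^{\oplus\rho_i^{r,-}}\right),
\]
and let $E_i$ be the closed range of $a_i$, a Hilbert $\NN$-module. By the above, $G$ contains the orthogonal sum of the modules $H_i\otimes E_i$, with the connections of the $H_i$. By Expression (\ref{count-eq}), there is a constant $K$, independent of $m$ and $\sigma$, such that:
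\[
d_\sigma(a_i)-\sigma(e_i)\geq m\Big(\sigma(y_i)+\sum_r\rho_i^r\sigma(h_r)\Big)-K .
\]
By Expression (\ref{selection-eq}) and compactness, we can fix $m$ so that this is positive for all $i$ and $\sigma$. By Lemma (\ref{comparison-lemma}), for some $m'$, the range of $e_i^{\oplus m'}$ embeds isometrically in $E_i^{\oplus m'}$ for each $i$. So $G^{\oplus m'}$ has $\bigoplus_iH_i\otimes e_i^{\oplus m'}$ as a parallel summand. The complement has curvature in $\CC$ and class $m'mx$.
\end{proof}

\section{Descent along F{\o}lner inclusions}

We now show how to carry curvature bounds from a larger system back to a smaller one.

\begin{definition}\label{folner-def}
A unital equivariant inclusion of systems $\A\subseteq\B$ is \emph{F{\o}lner} when, for every finite $\mathcal F\subseteq\B$ and every $\varepsilon>0$, there exist:
\begin{enumerate}
\item a unitary representation $\lambda$ of $V$ on a Hilbert space $\HH$, with an orthonormal basis $(e_\nu)$ of eigenvectors,
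\item a unital representation $\pi$ of $\B$ on the Hilbert $\A$-module $\HH\otimes\A$, covariant for $\lambda\otimes\alpha$, such that for some $\gamma_\nu\in V$ and all $a\in\A$, the operator $\pi(a)$ is diagonal with entries $\alpha_{\gamma_\nu}(a)$,
\item a nonzero finite rank diagonal operator $0\leq t\leq1$ on $\HH$, such that $\|[t,\pi(b)]\|\leq\varepsilon$ for all $b\in\mathcal F$, and such that the eigenvalue $1$ of $t$ has multiplicity at least $(1-\varepsilon)\operatorname{rank}(t)$.
\end{enumerate}
For $y\in\Bun(\A)$, we write $y_\B$ for the induced element of $\Bun(\B)$.
\end{definition}

\begin{theorem}\label{descent-thm}
Let $\A\subseteq\B$ be F{\o}lner. Let $y\in\Bun(\A)$ satisfy $y_\B\geq N\one$. Then for all $\varepsilon>0$, there are integers $m\geq1$ and $m'$, with $(1-\varepsilon)m\leq m'\leq m$, such that $my\geq m'N\one$ in $\Bun(\A)$.
\end{theorem}

\begin{proof}
Let $(p\A^k,\nabla^0)$ represent $y$, and let $\dd$ refer to $\nabla^0$. By assumption, there is a path of connections $\nabla^u=\nabla^0-ia^u$ on $p\B^k$, with $a^0=0$ and with curvatures $F^u$ in $\CC$, and there is an isometry $S:\B^N\to p\B^k$ which is parallel for $\nabla^1$. The latter means:
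\begin{equation}\label{parallel-eq}
\dd_vS=ia^1_vS .
\end{equation}
By Expression (\ref{line-eq}), we may take the path to be piecewise linear. So $a^u=\sum_l\phi_l(u)c^l$ is a finite sum, where the $c^l$ are smooth self-adjoint $1$-forms and the $\phi_l\geq0$ are continuous with $\phi_l(0)=0$. Fix a compact convex set $W\subseteq\CC$ whose interior contains $0$ and the ranges of all the $F^u$.

Let $\mathcal F$ consist of the matrix entries of $p$, of $S$, and of the components of $F^0$, $c^l$ and $\dd c^l$. Take data as in Definition (\ref{folner-def}). Let $\Pi$ be the support projection of $t$, of rank $m$, and let $\Pi_1$ be its eigenprojection for the eigenvalue $1$, of rank $m'$. The module $\mathscr E=\Pi\,\pi(p)(\HH\otimes\A^k)$ carries the connection $\hat\nabla^0$ obtained by compressing the generator of $\lambda\otimes\alpha$ and adding the image under $\pi$ of the connection form of $\nabla^0$. It is a direct sum of $m$ translates of $(p\A^k,\nabla^0)$, twisted by scalar $1$-forms. So it represents $my$. For $r\in[0,1]$, set:
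\[
\hat a^r=\sum_l\phi_l(rt)^{1/2}\,\pi(c^l)\,\phi_l(rt)^{1/2}.
\]
As $\phi_l(0)=0$, this is a smooth $1$-form with values in $\End(\mathscr E)$. Functions of $t$ are parallel and $\pi$ is covariant, so the curvature of $\hat\nabla^r=\hat\nabla^0-i\hat a^r$ is the restriction to $\mathscr E$ of:
\[
\hat F^r(v,w)=\pi(F^0(v,w))+\sum_l\phi_l(rt)^{1/2}\pi(\dd_vc^l_w-\dd_wc^l_v)\phi_l(rt)^{1/2}-i[\hat a^r_v,\hat a^r_w].
\]

We claim that for $\varepsilon$ small, all the $\hat\nabla^r$ have curvature in $W$. Consider a sequence of data with $\varepsilon\to0$, and any sequence of parameters $r$. Let $\mathfrak D$ be the C*-algebra generated by $p$ and by the components of $F^0$, $c^l$ and $\dd c^l$. Modulo null sequences, $rt$ commutes with $\pi(\mathfrak D)$. We thus get a *-morphism from $C([0,1],\mathfrak D)$ to the algebra of bounded sequences modulo null sequences. It maps the unit to $\pi(p)$, and the function $u\mapsto F^u$ to the class of $\hat F^r$. So any limit point of the ranges of the $\hat F^r$ lies in the closed convex hull of the ranges of the $F^u$, which is interior to $W$. This proves our claim. In particular, $(\mathscr E,\hat\nabla^1)$ represents $my$.

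Finally, let $\hat S=\Pi\,\pi(S)\Pi_1$. It maps the diagonal bundle $\Pi_1\HH\otimes\A^N$, which represents $m'N\one$, to $\mathscr E$. If $b$ is a matrix over the C*-algebra generated by $\mathcal F$, then as $\varepsilon\to0$:
\[
\|(1-\Pi)\pi(b)\Pi_1\|\leq\|(1-t)\pi(b)\Pi_1\|\leq\|[t,\pi(b)]\|\to0 .
\]
Hence $\|\hat S^\ast\hat S-1\|\to0$. The derivative of $\hat S$ with respect to $\hat\nabla^1$ is:
\[
\Pi\,\pi(\dd_vS)\Pi_1-i\hat a^1_v\,\pi(S)\Pi_1 .
\]
Since $t\Pi_1=\Pi_1$, its distance to $\pi(\dd_vS-ia^1_vS)\Pi_1$ tends to $0$, and the latter vanishes by Expression (\ref{parallel-eq}). Lemma (\ref{split-lemma}) now gives $m'N\one\leq my$ for $\varepsilon$ small.
\end{proof}

We will apply Theorem (\ref{descent-thm}) to two inclusions, one for each direction of our main result. Given a system $\A$, let $\NN=\A\rtimes_\alpha\Z^n$, with canonical unitaries $u_\gamma$. We extend $\alpha$ to $\NN$ by fixing the $u_\gamma$. Let $\widetilde\A$ be the algebra $C(\T^n,\NN)$ with the action $(\tilde\alpha_wf)(v)=\alpha_w(f(v+w))$. It contains $\A$ equivariantly as constant functions.

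\begin{lemma}\label{folner-lemma}
The following inclusions are F{\o}lner:
\begin{enumerate}
\item $\A\subseteq\widetilde\A$, for any system $\A$,
\item $C(\T^n)\subseteq\RR_\T$, for any injective factor $\RR$ of type $\mathrm{II}_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\HH=\ell^2(\Z^n\times\Z^n)$, with basis indexed by $\nu=(\gamma,k)$, and set $\lambda_ve_\nu=e^{2\pi ik\cdot v}e_\nu$. Let $a\in\A$ act by the diagonal matrix $(\alpha_{-\gamma}(a))_\nu$. Let the unitaries $u_\gamma$ shift the first index, and let the characters of $\T^n$ shift the second. This defines a covariant representation of $\widetilde\A$. Let $t$ have entries $\min\{1,(L^2-|\nu|_\infty)_+/L\}$. As $L\to\infty$, it asymptotically commutes with the shifts, hence with $\widetilde\A$, and the proportion of its nonzero entries which equal $1$ tends to $1$.

(2) Let $\HH=L^2(\RR)$ with $\lambda$ trivial, and let $\RR_\T$ act pointwise on $\HH\otimes C(\T^n)$. Elements of $\RR_\T$ have compact range in $\RR$, so it suffices to find $t$ for a finite set $\mathcal F\subseteq\RR$; we then choose a basis which diagonalizes it. By Connes' theorem \cite[Theorem 5.1]{Connes76}, there are projections $P_j$ on $\HH$, of finite rank $d_j\geq1$, such that $\|[P_j,b]\|_{\mathrm{HS}}^2=o(d_j)$ for $b\in\mathcal F$.

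In the algebra of bounded sequences of operators on $\HH$, let $J_0$ be the ideal of the sequences of rank $o(d_j)$, and let $J$ be its closure. With $P=(P_j)$, we have $[P,b]\in J$ for $b\in\mathcal F$. The projections of $J_0$ form an approximate unit of $J$, so their convex hull contains a quasicentral approximate unit \cite[Theorem 1]{Arveson77}. Choose $e\in J_0$ with $0\leq e\leq1$, $\|[e,b]\|\leq\varepsilon/3$ and $\|(1-e)[P,b]\|\leq\varepsilon/3$ for $b\in\mathcal F$. The operator $t_j=(1-e_j)P_j(1-e_j)$ satisfies $\|[t_j,b]\|\leq\varepsilon$ and has rank at most $d_j$. It equals $1$ on $\operatorname{ran}P_j\cap\ker e_j$, which has dimension $d_j-o(d_j)$. We take $t=t_j$ with $j$ large.
\end{proof}

\section{Optimal curvature}

We can now prove the main result of this paper.

\begin{theorem}\label{main-thm}
Let $\A$ be a unital C*-algebra with a strongly continuous action of $\R^n$. Let $\M$ be a full finitely generated projective $\A$-module, and let $\CC$ be admissible. If $\A$ is nuclear, then the following are equivalent:
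\begin{enumerate}
\item for some $m\geq1$, the module $\M^{\oplus m}$ has a connection with curvature in $\CC$,
\item for all large $m$, the module $\M^{\oplus m}$ has a connection with curvature in $\CC$,
\item $\ch_\tau(\M)\in\KK(\CC)$ for every invariant tracial state $\tau$ of $\A$.
\end{enumerate}
If $\A$ is only exact, then (3) still implies (2).
\end{theorem}

The link between the two previous sections is the following lemma. The systems $\widetilde\A$ and $\NN_\T$ have the same underlying algebra, but different actions.

\begin{lemma}\label{morita-lemma}
Let $\NN=\A\rtimes_\alpha\Z^n$. There is a full flat bundle $X$ over $\NN_\T$ whose system of endomorphisms is $\widetilde\A$. Tensoring with $X$ is an isomorphism $\Bun(\widetilde\A)\to\Bun(\NN_\T)$. For any tracial state $\sigma$ of $\NN$ and $x\in K_0(\A)$, we have:
\[
\ch_\sigma(x\otimes X)=\ch_{\bar\sigma}(x),\quad\text{where}\quad\bar\sigma(a)=\int_{[0,1]^n}\sigma(\alpha_v(a))\,dv .
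\]
The states $\bar\sigma$ are exactly the invariant tracial states of $\A$.
\end{lemma}

\begin{proof}
Let $X$ consist of the continuous $f:V\to\NN$ with $f(v+\gamma)=u_\gamma f(v)$ for $\gamma\in\Z^n$, with the connection $\partial_v$. Its endomorphisms are the continuous $b:V\to\NN$ with $b(v+\gamma)=u_\gamma b(v)u_\gamma^\ast$, and $V$ acts on them by translation. Since $\alpha_\gamma=\operatorname{Ad}u_\gamma$ on $\NN$, the formula $b(v)=\alpha_v(c(v))$, for $c\in\widetilde\A$, identifies this system with $\widetilde\A$. So $X$ is an equivariant Morita equivalence, and tensoring with it preserves endomorphism algebras and curvatures.

If a bundle over $\A$ has curvature $F$, then its tensor product with $X$ has curvature $\alpha_v(F)$ at the point $v$. This gives the formula for $\ch_\sigma$. The restriction of $\sigma$ to $\A$ is $\Z^n$-invariant, so $\bar\sigma$ is $V$-invariant. Conversely, an invariant tracial state $\tau$ is $\bar\sigma$ for $\sigma$ the composition of $\tau$ with the canonical expectation $\NN\to\A$.
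\end{proof}

\begin{proof}[Proof of Theorem (\ref{main-thm})]
Let $x=[\M]$. The crossed product $\NN$ is exact when $\A$ is exact, and nuclear when $\A$ is nuclear \cite{BrownOzawa08}. Of course, (2) implies (1).

\smallskip
\emph{(3) implies (2).} The set of invariant tracial states is compact and $\KK(\CC)$ is an open cone. So there is an integer $L\geq1$ with $\ch_\tau(Lx-[\one])\in\KK(\CC)$ for all $\tau$. By Lemma (\ref{morita-lemma}) and Assertion (2) of Theorem (\ref{torus-thm}), there are $L'\geq1$ and $z\in\Bun(\widetilde\A)$ such that $[z]$ is the image of $L'(Lx-[\one])$. By Lemma (\ref{almost-flat-lemma}), there is $y\in\Bun(\A)$ with $[y]=x+N[\one]$.

Let $M=LL'$. The elements $My_{\widetilde\A}$ and $z+(MN+L')\one$ have the same class in $K_0(\widetilde\A)$. By Assertion (1) of Theorem (\ref{torus-thm}) and Lemma (\ref{morita-lemma}), they become equal after adding a flat bundle. By Lemma (\ref{gaussian-lemma}), they become equal after adding $k\one$ for some $k$. Replacing $y$ by $y+k\one$ and $N$ by $N+k$, we obtain:
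\[
My_{\widetilde\A}\geq(MN+1)\one .
\]
We apply Theorem (\ref{descent-thm}) and Lemma (\ref{folner-lemma}), with $\varepsilon$ so small that $(1-\varepsilon)(MN+1)>MN$. We get $m_1\geq1$ and $y_1\in\Bun(\A)$ such that:
\begin{equation}\label{key-eq}
m_1y=y_1+(m_1N+1)\one .
\end{equation}
In particular, $[y_1]+[\one]=m_1x$. For $m=jm_1+r$, with $0\leq r<m_1$ and $j\geq rN$, the element
\[
jy_1+ry+(j-rN)\one\in\Bun(\A)
\]
has class $mx$. It remains to see that its underlying module is $\M^{\oplus m}$ when $j$ is large.

Let $\mathscr Y$ and $\mathscr P$ be the modules underlying $y$ and $y_1+\one$, and let $\mathscr P'=\M^{\oplus m_1}$. There is $k$ such that:
\[
\mathscr Y\oplus\A^k\cong\M\oplus\A^{N+k}\quad\text{and}\quad\mathscr P\oplus\A^k\cong\mathscr P'\oplus\A^k .
\]
When $j-rN\geq k$, the first isomorphism, used $r$ times, shows that our module is $\mathscr P^{\oplus j}\oplus\M^{\oplus r}$. Both $\mathscr P$ and $\mathscr P'$ are full, so for some $l$, the module $\A^k$ is a summand of both $\mathscr P^{\oplus l}$ and $\mathscr P'^{\oplus l}$. If $j\geq2l$, we can replace the copies of $\mathscr P$ by copies of $\mathscr P'$ one at a time, since the other $j-1$ summands always include $l$ of the same kind. This proves (2).

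\smallskip
\emph{(1) implies (3).} We may assume $m=1$. The curvature lies in $r\CC$ for some $r<1$, and for the rest of this proof, $\Bun$ refers to $r\CC$. Let $Y=\M\otimes X$. As $\M$ is full, $\ch^0_\tau(\M)>0$. By Lemmas (\ref{cone-lemma}) and (\ref{morita-lemma}), it suffices to show that $\ch_\sigma(Y)$ lies in the closure of $\KK(r\CC)$ for each tracial state $\sigma$ of $\NN$. By the Krein--Milman theorem, we may take $\sigma$ extreme.

As $\NN$ is nuclear, the tensor product $\RR$ of $\pi_\sigma(\NN)''$ with the hyperfinite $\mathrm{II}_1$ factor is an injective $\mathrm{II}_1$ factor. We regard $Y$ as a bundle over $\RR_\T$. The Chern character identifies $K_0(\RR_\T)=K^0(\T^n)\otimes\R$ with $\Lev$. Choose finitely many scalar bundles $H_i$ with curvature in $r\CC$ whose Chern characters span $\Lev$. Add to $Y$ the bundles $H_i\otimes p_i$, for suitable projections $p_i\in\RR$ of arbitrarily small trace. In this way, we reduce to the case where $[Y]=x_0\otimes\frac1d$, with $x_0\in K^0(\T^n)$ and $d\geq1$ an integer. Replace $\RR$ by a corner of trace $1/d$. This Morita equivalence preserves curvature and multiplies Chern characters by $d$, so we may assume $[Y]=x_0\otimes1$.

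By Lemma (\ref{almost-flat-lemma}), there is $y\in\Bun(C(\T^n))$ with $[y]=x_0+N[\one]$. By Assertion (1) of Theorem (\ref{torus-thm}), after adding a trivial bundle to $y$ and increasing $N$, we have $y_{\RR_\T}=Y+N\one$. By Theorem (\ref{descent-thm}) and Lemma (\ref{folner-lemma}), for any $\varepsilon>0$ we can write $my=y_1+m'N\one$ with $(1-\varepsilon)m\leq m'\leq m$. Thus $y_1$ is a scalar bundle with curvature in $r\CC$, and:
\[
\frac1m\ch(y_1)=\ch(x_0)+\Big(1-\frac{m'}m\Big)N .
\]
Letting $\varepsilon\to0$ shows that $\ch(x_0)$ is in the closure of $\KK(r\CC)$, as required.
\end{proof}

We turn to consequences. For a full module $\M$ and $n\geq2$, define:
\[
\mu(\M)=\sup_\tau\ \max_{1\leq k\leq n/2}\left(\frac{\|\ch^k_\tau(\M)\|}{\ch^0_\tau(\M)}\right)^{1/k},
\]
where $\tau$ ranges over the invariant tracial states.

\begin{corollary}\label{least-cor}
Let $\A$ be an exact system, with $n\geq2$, and let $\M$ be full. Then:
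\[
\frac2n\,\mu(\M)\leq\inf_m\kappa(\M^{\oplus m})\leq\limsup_{m\to\infty}\kappa(\M^{\oplus m})\leq n^2\mu(\M).
\]
In particular, $\kappa(\M^{\oplus m})\to0$ if and only if $\ch_\tau^k(\M)=0$ for all $k\geq1$ and all $\tau$. If $n\leq3$, then $\kappa(\M^{\oplus m})$ converges to $\mu(\M)$. If $\A$ is nuclear, then Expression (\ref{formula-eq}) holds for all $n$.
\end{corollary}

\begin{proof}
Open balls about $0$ are admissible. So Theorem (\ref{main-thm}) gives Expression (\ref{formula-eq}) for nuclear $\A$, and gives $\limsup_m\kappa(\M^{\oplus m})\leq\sup_\tau\Phi(\ch_\tau(\M))$ for exact $\A$.

On an orthonormal tuple, $F^{\wedge k}/k!$ has norm at most $(2k-1)!!\,\|F\|^k\leq(k\|F\|)^k$. Hence $\mu(\M)\leq\lfloor n/2\rfloor\,\kappa(\M^{\oplus m})$ for all $m$.

Now write $c=\ch_\tau(\M)/\ch^0_\tau(\M)=1+\sum_{I\neq\emptyset}c_Ie_I$, and let $\rho>n^2\mu(\M)$. Then:
\[
\sum_{I\neq\emptyset}|c_I|\rho^{-|I|/2}\leq\sum_{k\geq1}\binom n{2k}n^{-2k}\leq\cosh(1)-1<1 .
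\]
So $c$ is a convex combination of $1$ and of the forms in Expression (\ref{signs-eq}), hence of forms $e^B$ with $\|B\|\leq\rho$. By Lemma (\ref{cone-lemma}), $\Phi(c)\leq\rho$. If $n\leq3$, then $c=e^B$ with $\|B\|\leq\mu(\M)$, so $\Phi(c)\leq\mu(\M)$.
\end{proof}

We next consider the quantity by which Rieffel \cite{Rieffel10} controls vector bundles. We let $V$ act on $M_k(\A)=\A\otimes M_k(\C)$ by $\alpha$ and by a diagonal unitary representation on $\C^k$. Let $\mathsf L$ be the Lipschitz seminorm of this action $\beta$, namely $\mathsf L(b)=\sup_{v\neq0}\|\beta_v(b)-b\|/|v|$. Let $\ell(\M)$ be the infimum of $\mathsf L(q)$ over all $k$, all such representations, and all smooth projections $q\in M_k(\A)$ whose range is isomorphic to $\M$.

\begin{corollary}\label{lipschitz-cor}
For any system with $n\geq2$, we have $\frac12\kappa(\M)\leq\ell(\M)^2\leq\frac12\sqrt{n-1}\,\kappa(\M)$. If $n=2$, $\A$ is exact and $\M$ is full, then:
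\[
\lim_{m\to\infty}\ell(\M^{\oplus m})=\sqrt{\mu(\M)/2}.
\]
\end{corollary}

\begin{proof}
We have $\mathsf L(q)=\|\dd q\|$, where $q$ is seen as an endomorphism of a diagonal bundle. The two inequalities follow from Expression (\ref{gauss-eq}) and Lemma (\ref{gaussian-lemma}), respectively. We conclude with Corollary (\ref{least-cor}).
\end{proof}

For $n=2$, the curvature is a single self-adjoint operator $F_{12}$, and the \emph{slope} of $\M$ at $\tau$ is the number $\tau(F_{12})/\ch^0_\tau(\M)$. In the presence of Heisenberg modules, we can confine the curvature to intervals which do not contain $0$.

\begin{corollary}\label{berry-cor}
Let $n=2$, let $\A$ be exact, let $\M$ be full, and let $I\subseteq\R$ be a nonempty open interval. Assume that $0\in I$, or that $\A$ contains a quantum two-torus, with its dual action, unitally and equivariantly. Then $\M^{\oplus m}$ has a connection with $\operatorname{spec}(F_{12})\subseteq I$ for all large $m$ if and only if all the slopes of $\M$ lie in $I$.
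\end{corollary}

\begin{proof}
A slope is the value of a state at $F_{12}$, so the condition is necessary. If $0\in I$, then $I$ is admissible, and the condition is sufficient by Theorem (\ref{main-thm}) and Lemma (\ref{cone-lemma}).

Suppose that $\A$ contains the quantum torus of parameter $\theta$. For each rational $p/q\neq\theta$, this torus has a full Heisenberg module whose curvature is a fixed nonzero multiple of $(\theta-p/q)^{-1}$ \cite{ConnesRieffel87}. These values are dense in $\R$. So, by inducing, we get a full bundle $\mathscr P$ over $\A$ with constant curvature $b\in I$. As this curvature is scalar, parallel transport defines an action of $V$ on the exact algebra $\End(\mathscr P)$. Tensoring with $\mathscr P$ identifies the bundles over this system with the bundles over $\A$, matches invariant traces, and adds $b$ to curvatures and slopes. We apply the first case to $I-b$.
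\end{proof}

Corollary (\ref{berry-cor}) applies to the algebras $C(\Omega)\rtimes_\theta\Z^2$ of aperiodic or disordered crystals in a constant magnetic field, with the dual action \cite{BES94}. Invariant tracial states then correspond to invariant probability measures on $\Omega$, the operator $F_{12}$ is the Berry curvature, and the slope is proportional to the Hall conductance divided by the density of occupied states. If $\Omega$ is uniquely ergodic, then large multiples of any full module have connections whose curvature is as close to a constant as we wish in operator norm.

Some hypothesis is needed when $0\notin I$. The Cuntz algebra $\mathcal O_2$ with the trivial action has no trace, yet its curvatures are commutators $-i[a_1,a_2]$ of bounded self-adjoint operators, which are never positive and invertible.

We conclude by removing the multiples when the system absorbs the trivial action on the Jiang--Su algebra $\mathcal Z$.

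\begin{corollary}\label{jiang-su-cor}
Let $\A$ be exact, and let $\M$ be a full module satisfying Assertion (3) of Theorem (\ref{main-thm}). Then the module $\M\otimes\mathcal Z$, over $\A\otimes\mathcal Z$ with the action $\alpha\otimes\mathrm{id}$, has a connection with curvature in $\CC$.
\end{corollary}

\begin{proof}
We use the notation of Expression (\ref{key-eq}). Let $j>N$, $P=jm_1$ and $Q=P+1$. The elements $y_P=j(y_1+\one)$ and $y_Q=jy_1+y+(j-N)\one$ have classes $Px$ and $Qx$. Expression (\ref{key-eq}) gives:
\[
Py_Q=Qj(y_1+\one)=Qy_P .
\]
Regard $y_P$ and $y_Q$ as bundles over $\A\otimes M_P$ and $\A\otimes M_Q$, respectively. The above equality says that they become $\CC$-homotopic over $\A\otimes M_P\otimes M_Q$. Such a homotopy defines a full bundle with curvature in $\CC$ over $\A\otimes Z_{P,Q}$, where $Z_{P,Q}$ is the prime dimension drop algebra. The unital inclusion $\C\subseteq Z_{P,Q}$ is a KK-equivalence, so the class of this bundle is $x'\otimes[1]$ for some $x'\in K_0(\A)$. Evaluation at the two ends gives $Px'=Px$ and $Qx'=Qx$, so $x'=x$.

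Now $Z_{P,Q}$ embeds unitally in $\mathcal Z$ \cite{JiangSu99,Rordam04}. Over a unital $\mathcal Z$-stable algebra, full projections with the same class in $K_0$ are equivalent \cite{Jiang97}. So the induced bundle over $\A\otimes\mathcal Z$ has underlying module $\M\otimes\mathcal Z$.
\end{proof}

\end{document}
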